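\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ucat}{\mathcal{U}}
\newcommand{\UD}{\dot{\mathcal{U}}}
\newcommand{\UA}{{}_{\mathcal{A}}\dot{\mathbf{U}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\onen}{\mathbf{1}_n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\END}{\mathrm{END}}
\newcommand{\NH}{\mathit{NH}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Id}{\mathrm{Id}}
\let\epsilon=\varepsilon
\let\phi=\varphi
\let\hat=\widehat

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A short proof that the Casimir complex\\ of quantum sl(2) is central}
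\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove the theorem of Beliakova, Khovanov and Lauda on the categorified Casimir element of quantum sl(2) by viewing the Casimir complex as a resolution.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The coloured Jones polynomials of a knot are all specializations of one invariant, which takes values in a completion of the center of $U_q(\mathfrak{sl}_2)$. Habiro \cite{Hab} expanded this invariant in polynomials of the Casimir element and used the expansion to unify the Witten--Reshetikhin--Turaev invariants of integral homology spheres. To categorify this picture one needs a lift of the Casimir element that is still central.

Let $\UA$ be the integral idempotented form of quantum $\mathfrak{sl}_2$ \cite{BLM}. Lauda \cite{Lau} constructed a 2-category $\UD$ over a field $\Bbbk$ with $K_0(\UD)\cong\UA$, in which 1-morphisms $\E\onen$, $\F\onen$ lift $E1_n$, $F1_n$ and the grading shift $\{1\}$ lifts $q$. Write $Kom(\UD)$ for the 2-category of bounded complexes over $\UD$, and $Com(\UD)$ for its quotient by null-homotopic maps. The Casimir element has components
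\begin{equation}\label{eq_casimir}
\begin{aligned}
C1_n&=(-q^2+2-q^{-2})EF1_n-(q^{n-1}+q^{1-n})1_n\\
&=(-q^2+2-q^{-2})FE1_n-(q^{n+1}+q^{-n-1})1_n .
\end{aligned}
\end{equation}
Beliakova, Khovanov and Lauda \cite{BKL} lifted these two expressions to the following complexes, placed in cohomological degrees $-1,0,1$:
\begin{align}
\C\onen&=\quad
\begin{matrix}\E\F\onen\{2\}\\ \oplus\\ \onen\{1-n\}\end{matrix}
\xrightarrow{\ \begin{pmatrix}x&\eta\\ y&\eta\end{pmatrix}\ }
\begin{matrix}\E\F\onen\\ \oplus\\ \E\F\onen\end{matrix}
\xrightarrow{\ \begin{pmatrix}-y&x\\ \epsilon&-\epsilon\end{pmatrix}\ }
\begin{matrix}\E\F\onen\{-2\}\\ \oplus\\ \onen\{n-1\}\end{matrix}
\label{eq_C}\\[2ex]
\C'\onen&=\quad
\begin{matrix}\F\E\onen\{2\}\\ \oplus\\ \onen\{1+n\}\end{matrix}
\xrightarrow{\ \begin{pmatrix}x&\eta'\\ y&\eta'\end{pmatrix}\ }
\begin{matrix}\F\E\onen\\ \oplus\\ \F\E\onen\end{matrix}
\xrightarrow{\ \begin{pmatrix}-y&x\\ \epsilon'&-\epsilon'\end{pmatrix}\ }
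\begin{matrix}\F\E\onen\{-2\}\\ \oplus\\ \onen\{-n-1\}\end{matrix}
\label{eq_Cprime}
\end{align}
Here $x$ and $y$ are the dots on $\E$ and $\F$, the maps $\eta,\eta'$ are cups, and $\epsilon,\epsilon'$ are caps. We drop $\onen$ when the weight is determined by the context. The symmetry 2-functors $\psi,\omega,\sigma$ are recalled in Section~\ref{sec_sym}.

The purpose of this paper is to give a short proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{BKL}}]\label{thm_main}\hfill
\begin{enumerate}[a)]
\item The complexes $\C\onen$ and $\C'\onen$ are related by canonical isomorphisms $\varrho^\sigma\colon\C\onen\to\C'\onen$ and $\hat\varrho^\sigma=(\varrho^\sigma)^{-1}$ in $Com(\UD)$. In $Kom(\UD)$ the following hold. For $n\le0$, $\C\onen$ is indecomposable and $\C'\onen\cong\C\onen\oplus D$ with $D$ contractible. For $n\ge0$ the same is true with $\C$ and $\C'$ exchanged. For $n=0$ the two complexes are isomorphic.

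\item The class of $\C\onen$ in $K_0(Com(\UD))\cong K_0(\UD)\cong\UA$ is $C1_n$.

\item There are isomorphisms of complexes $\psi(\C\onen)\cong\C\onen\cong\omega\sigma(\C\onen)$, and $\sigma(\C\onen)=\C'\one_{-n}$.

\item \emph{Commutativity}: For every complex $X$ there is an isomorphism $\kappa_X\colon X\C\to\C X$ in $Com(\UD)$, with inverse $\hat\kappa_X$.

\emph{Naturality}: For every chain map $f\colon X\to Y$, the equalities
\[
(\C f)\,\kappa_X=\kappa_Y\,(f\C),\qquad (f\C)\,\hat\kappa_X=\hat\kappa_Y\,(\C f)
\]
hold in $Com(\UD)$. So does $\kappa_{XY}=(\kappa_XY)(X\kappa_Y)$, whenever $X$ and $Y$ are composable.
\end{enumerate}
\end{thm}

Part d) says that $\C$ belongs to the Drinfeld center of $Com(\UD)$. The proof in \cite{BKL} writes down chain maps and homotopies for the generating 1-morphisms and 2-morphisms, and verifies them by long calculations in the graphical calculus. Later papers compute the action of $\C$ on flag 2-categories \cite{BL} and lift the ribbon element \cite{BH}, but we know of no other proof of the theorem. Extending a half-braiding that is natural up to homotopy from objects to complexes requires, in general, higher homotopies. Elias \cite{El} and Elias and Hogancamp \cite{EH} discuss this problem, and the second paper solves it when certain negative Ext groups vanish.

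Our proof replaces $x,y$ by $x-z,y-z$ for a variable $z$. Over Laurent series in $z^{-1}$ the deformed complex $\C_z$ has an augmentation
\[
\pi=\bigl(-\epsilon(z-x)^{-1},\ 1\bigr)\colon\ \E\F\onen\oplus\onen\longrightarrow\onen ,
\]
and we show that $\C_z$ is a resolution of the image of $\pi$. Over Laurent series every 1-morphism $X$ also has a natural automorphism $\phi_X$, which puts $(z-x)^{-1}$ on each upward strand and $z-y$ on each downward strand. Two short identities, \eqref{eq_id1} and \eqref{eq_id2}, show that $\phi_X$ carries the image of $X\pi$ onto the image of $\pi X$. We lift $\phi_X$ to the resolutions and set $z=0$ to obtain $\kappa_X$. Lifts are unique up to homotopy, and this gives invertibility, naturality and compatibility with composition, for all complexes at once. The maps $\varrho^\sigma$ and $\hat\varrho^\sigma$ arise in the same way from the generating functions of bubbles. No homotopy has to be written down.

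Parts b) and c) are checked in Section~\ref{sec_bc}, part a) is proved in Sections~\ref{sec_forms} and~\ref{sec_indec}, and part d) in Section~\ref{sec_nat}. We use no result of \cite{BKL}. Apart from the standard facts on $\UD$ and the nilHecke algebra listed in Section~\ref{sec_review}, the one substantial input is the basis theorem for 2-morphisms in $\Ucat$ \cite{Lau,KL}. Our generating functions for dots and bubbles are those of Brundan, Savage and Webster \cite{BSW}. The lifting step is the classical comparison theorem for resolutions, and it plays the role that Ext vanishing plays in \cite{EH}.

\section{Review of the sl(2)-calculus}\label{sec_review}

\subsection{The 2-category $\Ucat$}

We use the 2-category $\Ucat$ of \cite{Lau} and its Karoubi envelope $\UD$. The objects are integers, and the 1-morphisms of $\Ucat$ are direct sums of shifts of words in $\E\colon n\to n+2$ and $\F\colon n\to n-2$. A 2-morphism $X\{t\}\to Y\{t'\}$ is a linear combination of diagrams of degree $t-t'$. We write $\HOM(X,Y)$ for the graded space of 2-morphisms of all degrees, and $\END(X)=\HOM(X,X)$. A 2-morphism written next to a 1-morphism denotes horizontal composition with the identity. A product of 2-morphisms denotes vertical composition.

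The generating 2-morphisms are the dots $x\in\END(\E)$ and $y\in\END(\F)$ of degree $2$, the crossing $\tau\in\END(\E\E)$ of degree $-2$, and the cups and caps
\[
\onen\xrightarrow{\ \eta\ }\E\F\onen\xrightarrow{\ \epsilon\ }\onen
\quad\text{of degree }1-n,\qquad
\onen\xrightarrow{\ \eta'\ }\F\E\onen\xrightarrow{\ \epsilon'\ }\onen
\quad\text{of degree }1+n .
\]
Rotating $\tau$ gives sideways crossings $\chi\colon\E\F\to\F\E$ and $\chi'\colon\F\E\to\E\F$. The dots on $\E^a$ are denoted $x_1,\dots,x_a$, from left to right. We need the following relations from \cite{Lau}.

\begin{enumerate}[(R1)]
\item Cups and caps make $\E$ and $\F$ biadjoint up to shifts, and isotopic diagrams are equal. In particular $x\eta=y\eta$ and $\epsilon x=\epsilon y$, and likewise for $\eta',\epsilon'$.

\item Dots and crossings on $\E^a$ satisfy the relations of the nilHecke algebra $\NH_a$. Among them are $\tau^2=0$ and $\tau x_1-x_2\tau=1=x_1\tau-\tau x_2$. By rotation, $y\chi-\chi y=\eta'\epsilon$.

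\item The 2-morphism $\Id_{\E\F}+\chi'\chi$ is a sum of terms $x^i\eta\,\beta\,\epsilon x^j$ with $\beta\in\END(\onen)$. Similarly, $\Id_{\F\E}+\chi\chi'$ is a sum of terms $x^i\eta'\beta\,\epsilon'x^j$.

\item Let $\beta_j,\beta'_j\in\END(\onen)$ be the clockwise and counterclockwise bubbles of degree $2j$, fake bubbles included. They vanish for $j<0$ and equal $1$ for $j=0$. For $k\ge0$ we have $\epsilon x^k\eta=\beta_{k+1-n}$ and $\epsilon'x^k\eta'=\beta'_{k+1+n}$. The infinite Grassmannian relation says that
\[
b=\sum_{j\ge0}\beta_jz^{-n-j}\qquad\text{and}\qquad b'=\sum_{j\ge0}\beta'_jz^{n-j}
\]
satisfy $bb'=1$.

\item For $k\ge0$ the dotted curl relation reads
$\epsilon'x^k\chi=\sum_{i+j=k+n}\beta'_j\,\epsilon x^i$, where $i,j\ge0$.
\end{enumerate}

\subsection{Bases of 2-morphisms}

\begin{thm}[\cite{Lau}, {\cite[Theorem 1.3]{KL}}]\label{thm_basis}
The ring $\Lambda_n=\END(\onen)$ is the polynomial ring $\Bbbk[\beta_1,\beta_2,\dots]$. For words $X,Y$ with source $n$, the space $\HOM(X,Y)$ is a free module over $\Lambda_n$, acting in the rightmost region. To obtain a basis, choose for each oriented matching of the endpoints a diagram with the least number of crossings and a point on each strand, and place arbitrary numbers of dots at these points.
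\end{thm}

In particular $\END(\E^a\onen)=\NH_a\otimes\Lambda_n$. By the reflection $\sigma$ below, this ring also equals $\Lambda_{n+2a}\otimes\NH_a$, with the bubbles now in the leftmost region. Recall also that $\Bbbk[x_1,\dots,x_a]$ is free of finite rank over the ring of symmetric polynomials, and that $\NH_a$ is its full endomorphism algebra over that ring \cite{Lau}.

\subsection{Symmetry 2-functors}\label{sec_sym}

The following involutions are defined in \cite{Lau}. The 2-functor $\sigma$ reflects diagrams in a vertical line, and $\omega$ reverses the orientation of all strands. Both send $n$ to $-n$ and multiply $\tau$ by $-1$. The 2-functor $\psi$ reflects in a horizontal line, reverses orientations and negates grading shifts. All three act on complexes term by term, with $\psi$ reversing the cohomological degree.

Thus $\sigma$ exchanges $\eta,\epsilon,\beta_j$ with $\eta',\epsilon',\beta'_j$. The composite $\omega\sigma$ reverses horizontal composition, exchanges $\E$ with $\F$ and $x$ with $y$, and fixes $\E\F\onen$, $\eta$ and $\epsilon$. Finally, $\psi$ fixes the dots and exchanges $\eta$ with $\epsilon$.

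\section{The Casimir complex}

\subsection{Symmetries and Euler characteristic}\label{sec_bc}

The Euler characteristic of \eqref{eq_C} is the first expression in \eqref{eq_casimir}. This is part b) of Theorem~\ref{thm_main}. Since $C1_n\neq0$, the complex $\C\onen$ is not contractible.

The equality $\sigma(\C\onen)=\C'\one_{-n}$ is visible in \eqref{eq_C} and \eqref{eq_Cprime}. The differentials of $\omega\sigma(\C)$ are those of $\C$ with $x$ and $y$ exchanged. The differentials of $\psi(\C)$ are
$\left(\begin{smallmatrix}-y&\eta\\ x&-\eta\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}x&y\\ \epsilon&\epsilon\end{smallmatrix}\right)$. Isomorphisms $\C\to\omega\sigma(\C)$ and $\C\to\psi(\C)$ are therefore given, in degrees $-1,0,1$, by
\[
\left(\Id,\ \begin{pmatrix}0&1\\1&0\end{pmatrix},\ -\Id\right)
\qquad\text{and}\qquad
\left(\begin{pmatrix}-1&0\\0&1\end{pmatrix},\ \begin{pmatrix}0&1\\-1&0\end{pmatrix},\ \begin{pmatrix}1&0\\0&-1\end{pmatrix}\right).
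\]
This proves part c).

\subsection{The deformed Casimir complex}

Let $z$ be a variable of degree $2$. The 2-category $\UD((z^{-1}))$ has the objects and 1-morphisms of $\UD$. Its 2-morphisms $X\to Y$ are the series $\sum_{k\le k_0}f_kz^k$ with $f_k\in\HOM(X,Y)$ of degree $-2k$. The \emph{polynomial} 2-morphisms, those with $f_k=0$ for $k<0$, form a sub-2-category $\UD[z]$. Setting $z=0$ is a 2-functor $\UD[z]\to\UD$. The symmetries act on coefficients. We often omit grading shifts, and we put
\[
(z-x)^{-1}=\sum_{k\ge0}x^kz^{-k-1},\qquad
v=\epsilon(z-x)^{-1}=\epsilon(z-y)^{-1}.
\]

\begin{defn}
The complex $\C_z\onen$ over $\UD[z]$ has the same terms $\C^{-1},\C^0,\C^1$ as $\C\onen$, and the differentials
\[
d_{-1}=\begin{pmatrix}x-z&\eta\\ y-z&\eta\end{pmatrix},\qquad
d_0=\begin{pmatrix}z-y&x-z\\ \epsilon&-\epsilon\end{pmatrix}.
\]
Let $\I\onen$ be the complex whose only term is $\I^1=\onen\{n-1\}$, in degree $1$. The \emph{augmentation} is
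\[
\pi=(-v,\ 1)\colon\ \C^1\longrightarrow\I^1 .
\]
\end{defn}

By (R1) we have $d_0d_{-1}=0$ and $\pi d_0=0$. So $\pi\colon\C_z\to\I$ is a chain map over $\UD((z^{-1}))$. At $z=0$ the complex $\C_z$ becomes $\C$.

\subsection{Exactness}

We first describe the kernel and the image of $x-y$.

\begin{prop}\label{prop_xy}
Let $X\colon n\to n$ be a 1-morphism of $\UD$, and let $g\in\HOM(X,\E\F\onen)$.
\begin{enumerate}[i)]
\item If $(x-y)g=0$, then $g$ is a finite sum $\sum_{k\ge0}x^k\eta h_k$ for unique $h_k\in\HOM(X,\onen)$.
\item If $\epsilon x^jg=0$ for all $j\ge0$, then $g\in(x-y)\HOM(X,\E\F\onen)$.
\end{enumerate}
\end{prop}

\begin{proof}
Both statements pass to shifts, direct sums and retracts of $X$. By (R3), $\E\F$ is a retract of a direct sum of $\F\E$ and shifts of the identity. Applying this repeatedly, we may assume that $X=\F^a\E^a\onen$. By adjunction we may then replace $\HOM(X,-)$ with $\HOM(\E^a\onen,\E^a-)$. Put
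\[
H=\END(\E^a\onen),\qquad N=\END(\E^{a+1}\one_{n-2}),\qquad t=x_{a+1}\in N .
\]
The map $g\mapsto(g\F)(\E^a\eta)$ identifies $N$ with $\HOM(\E^a\onen,\E^a\E\F\onen)$. Under this identification:
\begin{itemize}
\item $x$ and $y$ become left and right multiplication by $t$;
\item $\sum x^k\eta h_k$ becomes $\sum h_kt^k$, with $h_k\in H$ acting on the first $a$ strands;
\item $\epsilon x^jg$ becomes $\tr(t^jg)$, where $\tr\colon N\to H$ closes up the last strand.
\end{itemize}

For a finite sum $h=\sum h_kt^k$ we have $\tr(t^jh)=\sum_kh_k\beta_{j+k+1-n}$ in $H=\NH_a\otimes\Lambda_n$. When $j$ is large, the bubbles in this sum are distinct polynomial generators that occur in none of the $h_k$. Hence
\begin{equation}\label{eq_trace}
\tr(t^jh)=0\ \text{ for all }j\ge0\quad\Longrightarrow\quad h_k=0\ \text{ for all }k.
\end{equation}
This gives the uniqueness in i).

Now place the bubbles in the leftmost region, and set
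\[
V=\Lambda_{n+2a}[x_1,\dots,x_{a+1}],\qquad A=V^{S_{a+1}},\qquad B=V^{S_a},\qquad p_m(T)=\prod_{i=1}^m(T-x_i).
\]
Then $B=A[t]\cong A[T]/(p_{a+1})$, and $V$ is free of finite rank over $B$. By Theorem~\ref{thm_basis} and the description of the nilHecke algebra, $N=\End_A(V)$ and $H[t]=\End_B(V)$. Since $t$ generates $B$ over $A$, the centralizer of $t$ in $N$ is $H[t]$. This proves i).

The $B$-module $\Hom_A(B,A)$ is free of rank one, generated by the functional that takes the coefficient of $t^a$. Therefore $N=V\otimes_A\Hom_A(V,A)$ is a free module over
\[
B\otimes_AB=B[T]/(p_{a+1}),
\]
where $B$ acts by left multiplication and $T$ by right multiplication by $t$. In $B[T]$ we have $p_{a+1}=(T-t)p_a$, with both factors monic. It follows that the kernel of $p_a(T)$ on $N$ is $(T-t)N$.

Suppose that $g$ satisfies the hypothesis of ii). This hypothesis is preserved by left multiplication by $H$, and also by $T$, because $\epsilon x^jy=\epsilon x^{j+1}$. The coefficients of $p_a$ lie in $H$, so $p_a(T)g$ satisfies the hypothesis too. But $p_a(T)g$ is killed by $T-t$, so it lies in $H[t]$, and it vanishes by \eqref{eq_trace}. Hence $g\in(T-t)N$.
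\end{proof}

\begin{prop}\label{prop_exact}
For every 1-morphism $X\colon n\to n$ of $\UD$ the sequence
\[
0\to\HOM(X,\C^{-1})[z]\xrightarrow{d_{-1}}\HOM(X,\C^0)[z]\xrightarrow{d_0}\HOM(X,\C^1)[z]\xrightarrow{\ \pi\ }\HOM(X,\I^1)((z^{-1}))
\]
is exact.
\end{prop}

\begin{proof}
Let $P=\HOM(X,\E\F\onen)$. The operator $x-z$ is injective on $P[z]$. Its cokernel is identified with the constants $P$ by the substitution $\sum g_kz^k\mapsto\sum x^kg_k$.

Suppose that $d_{-1}(g,h)=0$, with $h=\sum h_kz^k$. Then $(x-z)g+\eta h=0$, and the substitution gives $\sum x^k\eta h_k=0$. Proposition~\ref{prop_xy}\,i) shows that $h=0$, and then $g=0$.

Suppose that $d_0(g_1,g_2)=0$. After subtracting some $d_{-1}(g,0)$ we may assume that $g_1$ is constant. Comparing powers of $z$ in $(x-z)g_2=(y-z)g_1$ gives $g_2=g_1$ and $(x-y)g_1=0$. By Proposition~\ref{prop_xy}\,i), $(g_1,g_2)$ is a sum of the boundaries
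\[
(x^k\eta h_k,\ x^k\eta h_k)=d_{-1}\Bigl(\frac{x^k-z^k}{x-z}\,\eta h_k,\ z^kh_k\Bigr).
\]

Suppose that $\pi(g,h)=0$, that is, $h=vg$. After subtracting some $d_0(0,g_2)$ we may assume that $g$ is constant. Then $h$ is a polynomial, while $vg=\sum_j\epsilon x^jg\,z^{-j-1}$ involves only negative powers of $z$. So both vanish. By Proposition~\ref{prop_xy}\,ii), $g=(x-y)g_1$ for some $g_1\in P$, and $(g,0)=d_0(g_1,g_1)$.
\end{proof}

\subsection{Lifting chain maps}

\begin{prop}\label{prop_lift}
Let $W,X,Y$ be bounded complexes over $\UD[z]$, with $W$ and $X\C_zY$ having the same source and target. Let $g\colon W\to X\I Y$ be a chain map over $\UD((z^{-1}))$. Assume that each component $W^i\to X^j\I^1Y^k$ of $g$ is the composite of a polynomial 2-morphism with $X^j\pi Y^k$. Then there is a chain map $f\colon W\to X\C_zY$ over $\UD[z]$ such that
\[
(X\pi Y)f=g,
\]
and any two such maps are homotopic over $\UD[z]$.
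\end{prop}

\begin{proof}
Let $(M,\delta)$ be the Hom complex from $W$ to $X\C_zY$ over $\UD[z]$, and let $K\subset M$ be the subcomplex of elements killed by composition with $X\pi Y$. We claim that $K$ is acyclic.

If $W,X,Y$ each have a single term, adjunction moves $X$ and $Y$ to the source, and the claim becomes Proposition~\ref{prop_exact}. In general, $K$ is the direct sum, as a graded space, of the complexes $K_{ijk}$ attached to the triples $(W^i,X^j,Y^k)$. Its differential is, up to signs, the sum of their differentials and of terms that raise $j+k-i$. So $K$ has a finite filtration with acyclic quotients, and the claim follows.

By assumption, $g=(X\pi Y)f_0$ for some $f_0\in M^0$. Since $g$ is a chain map, $\delta f_0$ is a cycle in $K$. Hence $\delta f_0=\delta f_1$ for some $f_1\in K^0$, and we take $f=f_0-f_1$. The difference of two choices of $f$ is a cycle in $K$, and therefore a boundary.
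\end{proof}

We call $f$ a \emph{lift} of $g$.

\subsection{The two forms of the Casimir complex}\label{sec_forms}

Applying $\sigma$ in weight $-n$ gives a deformation $\C'_z\onen$ of $\C'\onen$. It has the augmentation $\pi'=(-v',1)$ to $\I'=\sigma(\I\one_{-n})$, where $v'=\epsilon'(z-x)^{-1}$, and Proposition~\ref{prop_lift} holds for it as well. The series $b'$ and $b$ are mutually inverse maps between $\I$ and $\I'$.

\begin{prop}\label{prop_forms}
The chain maps $b'\pi$ and $b\pi'$ have lifts $\varrho\colon\C_z\to\C'_z$ and $\hat\varrho\colon\C'_z\to\C_z$. These are mutually inverse up to homotopy.
\end{prop}

\begin{proof}
Write $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$ for the parts of a series with nonnegative and negative powers of $z$. Relations (R4) and (R5) say that $v'\eta'=[b']_-$ and $v'\chi=[b'v]_-$. Hence
\[
b'\pi=\pi'\begin{pmatrix}\chi&-\eta'\\ -[b'v]_+&[b']_+\end{pmatrix},
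\]
and $\varrho$ exists by Proposition~\ref{prop_lift}. Applying $\sigma$ gives $\hat\varrho$. Since $\pi\hat\varrho\varrho=bb'\pi=\pi$, both $\hat\varrho\varrho$ and the identity are lifts of $\pi$, so they are homotopic. The same argument applies to $\varrho\hat\varrho$.
\end{proof}

Define $\varrho^\sigma$ and $\hat\varrho^\sigma$ by setting $z=0$ in $\varrho$ and $\hat\varrho$. Their homotopy classes depend on no choices. This proves the first assertion of Theorem~\ref{thm_main}\,a).

\subsection{Indecomposability}\label{sec_indec}

\begin{prop}\label{prop_scalar}
For $n\le0$, every endomorphism of $\C\onen$ in $Kom(\UD)$ is a scalar. For $n\ge0$ the same holds for $\C'\onen$.
\end{prop}

\begin{proof}
By $\sigma$ it suffices to treat $\C\onen$ with $n\le0$. Theorem~\ref{thm_basis} shows that $\HOM(\onen,\E\F\onen)$ and $\HOM(\E\F\onen,\onen)$ begin in degree $1-n$, where they are spanned by $\eta$ and $\epsilon$. It also shows that the elements $x^iy^j$ and $x^i\eta\epsilon x^j$ form a $\Lambda_n$-basis of $\END(\E\F\onen)$. As $\eta\epsilon$ has degree $2-2n>0$, the degree zero endomorphisms of $\E\F\onen$ are scalars.

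Let $f=(f_{-1},f_0,f_1)$ be a chain endomorphism. Then $f_0$ is a matrix of scalars. The off-diagonal entries of $f_{-1}$ have degrees $-1-n<1-n$ and $1+n\le1-n$, so
$f_{-1}=\left(\begin{smallmatrix}\lambda&0\\ \nu\epsilon&\mu\end{smallmatrix}\right)$ with $\lambda,\mu,\nu\in\Bbbk$. The chain map condition reads
\[
f_0\begin{pmatrix}x&\eta\\ y&\eta\end{pmatrix}
=\begin{pmatrix}\lambda x+\nu\eta\epsilon&\mu\eta\\ \lambda y+\nu\eta\epsilon&\mu\eta\end{pmatrix}.
\]
Since $x$, $y$ and $\eta\epsilon$ are linearly independent, the first column gives $f_0=\lambda\,\Id$ and $\nu=0$. The second column then gives $\mu=\lambda$. Thus $f_{-1}$ and $f_0$ are the same scalar. The same conclusion for the endomorphism $\psi(f)$ of $\psi(\C\onen)\cong\C\onen$ shows that $f_1$ is this scalar too.
\end{proof}

\begin{cor}
Part a) of Theorem~\ref{thm_main} holds.
\end{cor}

\begin{proof}
Let $n\le0$. By Proposition~\ref{prop_scalar}, $\C\onen$ is indecomposable and $\hat\varrho^\sigma\varrho^\sigma$ is a scalar. This scalar is homotopic to the identity and $\C\onen$ is not contractible, so the scalar is $1$. Hence $\varrho^\sigma\hat\varrho^\sigma$ is an idempotent chain map. It splits term by term in $\UD$, giving $\C'\onen\cong\C\onen\oplus D$. The projection $\Id-\varrho^\sigma\hat\varrho^\sigma$ onto $D$ is null-homotopic, so $D$ is contractible. For $n\ge0$ exchange the roles of $\C$ and $\C'$. For $n=0$ both composites of $\varrho^\sigma$ and $\hat\varrho^\sigma$ equal the identity.
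\end{proof}

\section{Commutativity and naturality of the Casimir complex}\label{sec_nat}

\subsection{The natural automorphism $\phi$}

\begin{defn}
Put $\phi_\E=(z-x)^{-1}$ and $\phi_\F=z-y$. For a word $Y$, let $\phi_Y$ be the horizontal composite of these maps over the letters of $Y$.
\end{defn}

The maps $\phi_Y$ are invertible, and they commute with dots. They commute with $\tau$ because $\phi_{\E\E}$ is symmetric in $x_1,x_2$. They commute with cups and caps because the factors on the two legs cancel by (R1). So $\phi_Y$ is natural in $Y$. It therefore extends to direct sums and retracts, and for all 1-morphisms of $\UD$ we have
\begin{equation}\label{eq_phi}
\phi_{YY'}=(\phi_YY')(Y\phi_{Y'}).
\end{equation}
For $Y\colon n\to m$ the degree of $\phi_Y$ is $n-m$. Thus $\phi_Y$ is a 2-morphism $Y\I^1\to\I^1Y$ in $\UD((z^{-1}))$.

\subsection{Moving the augmentation across a strand}

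\begin{defn}
A 2-morphism $g\colon W\to Y$ of $\UD((z^{-1}))$ is \emph{left admissible} if $g=(\pi Y)f$ for some polynomial $f$. It is \emph{right admissible} if $g=(Y\pi)f$ for some polynomial $f$. Grading shifts are ignored here.
\end{defn}

The definition of $\pi$ and the interchange law give the following rules.
\begin{enumerate}[(A1)]
\item Polynomial 2-morphisms are both left and right admissible. Each class is closed under sums and under composition on either side with polynomial 2-morphisms.
\item If $g$ is left admissible, so is $gZ$ for any 1-morphism $Z$. If $g$ is right admissible, so is $Zg$.
\item On $\E$, the map $(z-x)^{-1}=(v\E)(\E\eta')$ is left admissible. On $\F$, the map $(z-y)^{-1}=(\F v)(\eta'\F)$ is right admissible.
\end{enumerate}

\begin{prop}\label{prop_slide}
For every 1-morphism $Y$ of $\UD$, the map $\phi_Y(Y\pi)$ is left admissible and the map $\phi_Y^{-1}(\pi Y)$ is right admissible.
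\end{prop}

\begin{proof}
We begin with $Y=\E$. Put $r_i=(z-x_i)^{-1}$ on $\E\E$. The two entries of $\phi_\E(\E\pi)$ are
\[
-(\E\epsilon)\bigl((r_1r_2)\F\bigr)\qquad\text{and}\qquad(z-x)^{-1}.
\]
By (A1)--(A3) it suffices to show that $r_1r_2$ is left admissible, and we know that $r_1$ is. Let $s=1-(x_1-x_2)\tau$ be the usual intertwiner. By (R2), $sx_1=x_2s$ and $s\tau=\tau$, so $sr_1\tau=r_2\tau$. Multiplying $\tau x_1-x_2\tau=1$ by $r_2$ on the left and by $r_1$ on the right gives
\begin{equation}\label{eq_id1}
r_1r_2=\tau r_1-r_2\tau=\tau r_1-sr_1\tau ,
\end{equation}
which is left admissible by (A1).

The two entries of $\phi_\E^{-1}(\pi\E)$ are
\[
-(\epsilon\E)(\E\theta)\qquad\text{and}\qquad z-x,\qquad\text{where }\theta=(z-y)^{-1}(z-x)\text{ on }\F\E .
\]
It suffices to show that $\theta$ is right admissible. Let $u=y-x$ on $\F\E$, so that $u\eta'=0$. Then (R3) gives $u=-u\chi\chi'$, and (R2) gives $y(u\chi)=(u\chi)y$. Hence
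\begin{equation}\label{eq_id2}
\theta=1+(z-y)^{-1}u=1-u\chi\,(z-y)^{-1}\chi' .
\end{equation}
In the last expression $(z-y)^{-1}$ acts on the right strand of $\E\F$. So $\theta$ is right admissible by (A1)--(A3).

The symmetry $\omega\sigma$ fixes $\pi$, exchanges left and right admissibility, and sends $\phi_\E$ to $\phi_\F^{-1}$. It turns the two statements for $\E$ into the two statements for $\F$.

If $\phi_Y(Y\pi)=(\pi Y)f$ and $\phi_{Y'}(Y'\pi)=(\pi Y')f'$, then \eqref{eq_phi} gives
\[
\phi_{YY'}(YY'\pi)=(\pi YY')(fY')(Yf').
\]
The statement about $\phi^{-1}$ passes to composites in the same way. So the proposition holds for all words. It extends to direct sums and retracts by (A1) and the naturality of $\phi$.
\end{proof}

\subsection{The natural transformations $\kappa$ and $\hat\kappa$}

Let $X$ be a bounded complex over $\UD$. With the usual sign rule, the differentials of $X\I$ and $\I X$ are $d_X$ and $-d_X$. Since $\phi$ is natural, the maps $(-1)^i\phi_{X^i}$ form an isomorphism of complexes
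\[
\Phi_X\colon X\I\longrightarrow\I X
\]
over $\UD((z^{-1}))$. For chain maps $f\colon X\to Y$, and for composable complexes $X$ and $Y$, we have the strict equalities
\begin{equation}\label{eq_Phi}
(\I f)\,\Phi_X=\Phi_Y\,(f\I),\qquad \Phi_{XY}=(\Phi_XY)(X\Phi_Y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_main}\,d)]
By Propositions~\ref{prop_slide} and~\ref{prop_lift}, there are chain maps $\kappa_X\colon X\C_z\to\C_zX$ and $\hat\kappa_X\colon\C_zX\to X\C_z$ over $\UD[z]$ such that
\[
(\pi X)\,\kappa_X=\Phi_X\,(X\pi),\qquad (X\pi)\,\hat\kappa_X=\Phi_X^{-1}\,(\pi X).
\]
By these equations and \eqref{eq_Phi}, the first two maps in each row below are lifts of the third:
\[
\begin{array}{ll|l}
\hat\kappa_X\kappa_X & \Id_{X\C_z} & X\pi\\[.5ex]
\kappa_X\hat\kappa_X & \Id_{\C_zX} & \pi X\\[.5ex]
(\C_zf)\,\kappa_X & \kappa_Y\,(f\C_z) & (\I f)\,\Phi_X\,(X\pi)\\[.5ex]
(\kappa_XY)(X\kappa_Y)\quad & \kappa_{XY} & \Phi_{XY}\,(XY\pi)
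\end{array}
\]
By Proposition~\ref{prop_lift}, the two lifts in each row are homotopic over $\UD[z]$. Now set $z=0$ in the chain maps and in the homotopies. The first two rows show that $\kappa_X\colon X\C\to\C X$ and $\hat\kappa_X$ are mutually inverse in $Com(\UD)$. The third row gives the naturality of $\kappa$, and hence that of its inverse. The fourth gives compatibility with composition.
\end{proof}

\end{document}
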